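\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A short proof of the $q$-analogues of two-one formulas]{A short proof of the $q$-analogues of two-one formulas for multiple zeta star values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kh.~and T.~Hessami Pilehrood obtained $q$-analogues of the two-one formulas of Ohno, Zudilin and Zhao as limits of binomial identities for multiple harmonic sums, which they established by a double induction. We give a short direct proof. A weight is attached to the smallest summation variable of the $q$-zeta star value, and telescoping then removes the entries of the string one at a time. The argument uses only two ratios of consecutive weights, and it applies to the infinite series and the finite sums alike.
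\end{abstract}

\maketitle

\section{Introduction}

For a string ${\bf s}=(s_1,\ldots,s_m)$ of positive integers with $s_1\ge 2,$ the multiple zeta star value and the multiple zeta value are
\[
\zeta^{\star}({\bf s})=\sum_{n_1\ge\ldots\ge n_m\ge 1}\frac{1}{n_1^{s_1}\cdots n_m^{s_m}},\qquad
\zeta({\bf s})=\sum_{n_1>\ldots>n_m\ge 1}\frac{1}{n_1^{s_1}\cdots n_m^{s_m}}.
\]
Euler's relation $\zeta^{\star}(2,1)=2\zeta(3)$ is the first case of the two-one formula
\begin{equation} \label{classical}
\zeta^{\star}(\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1)=\sum_{{\bf p}=(2s_1+1)\circ\ldots\circ(2s_m+1)}2^{l({\bf p})}\zeta({\bf p}).
\end{equation}
Here $s_1\ge 1$ and $s_2,\ldots,s_m\ge 0,$ the symbol $\{2\}^s$ stands for $s$ consecutive twos, each $\circ$ is replaced by a comma or a plus in all possible ways, and $l({\bf p})$ is the number of entries of ${\bf p}.$

Ohno and Zudilin \cite{OZ} conjectured (\ref{classical}), and Zhao \cite{Zh} proved it by extending binomial identities of Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HPT}. Later approaches use generating functions \cite{HPgen} and iterated beta integrals \cite{HS}. The $q$-analogues of (\ref{classical}) and of its companion for strings ending with $2$ were found by Kh.~and T.~Hessami Pilehrood \cite{HP}, who extended them to arbitrary strings jointly with Zhao \cite{HPZ}.

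Our aim is a simpler proof of the two main theorems of \cite{HP}. To state them, fix a real number $q$ with $0<q<1,$ and write
\[
[n]=\frac{1-q^n}{1-q}\quad (n\in{\mathbb Z}),\qquad \varepsilon_k=(-1)^{k-1}q^{-k(k-1)/2}\quad (k\ge 1).
\]
For strings ${\bf s}$ and ${\bf t}$ of $m$ positive integers, put
\begin{align*}
\zeta_q^{\star}[{\bf s}]&=\sum_{n_1\ge\ldots\ge n_m\ge 1}\ \prod_{j=1}^m\frac{q^{n_j}}{[n_j]^{s_j}},\\
\hat{\mathfrak{z}}_q[{\bf s};{\bf t}]&=\sum_{k_1>\ldots>k_m\ge 1}q^{k_1^2}\prod_{j=1}^m\frac{(1+q^{k_j})q^{(t_j-1)k_j}}{[k_j]^{s_j}},\\
\overline{\mathfrak{z}}_q[{\bf s};{\bf t}]&=\sum_{k_1>\ldots>k_m\ge 1}q^{k_1^2}\,\varepsilon_{k_m}\prod_{j=1}^m\frac{(1+q^{k_j})q^{(t_j-1)k_j}}{[k_j]^{s_j}}.
\end{align*}
The multiple harmonic sum $H_N^{\star}[{\bf s}]$ is the part of $\zeta_q^{\star}[{\bf s}]$ in which $n_1\le N.$

\begin{theorem}[{\cite[Theorem 1.1]{HP}}] \label{T1}
For all integers $m\ge 1$ and $s_1,\ldots,s_m\ge 0,$
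\[
\zeta_q^{\star}[\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1]=\sum_{{\bf p}=(2s_1+1)\circ\ldots\circ(2s_m+1)}\hat{\mathfrak{z}}_q[{\bf p};\widetilde{\bf p}],
\]
where $\widetilde{\bf p}=(s_1+1)\circ\ldots\circ(s_m+1)$ has its commas and pluses in the same places as ${\bf p}.$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HP}}] \label{T2}
For all integers $m,s_1,\ldots,s_m\ge 0$ and $s_{m+1}\ge 1,$
\[
\zeta_q^{\star}[\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1,\{2\}^{s_{m+1}}]=\!\!\sum_{{\bf p}=(2s_1+1)\circ\ldots\circ(2s_m+1)\circ(2s_{m+1})}\!\!\overline{\mathfrak{z}}_q[{\bf p};\widetilde{\bf p}],
\]
where $\widetilde{\bf p}=(s_1+1)\circ\ldots\circ(s_m+1)\circ(s_{m+1})$ has its commas and pluses in the same places as ${\bf p}.$
\end{theorem}

The proofs in \cite{HP} and \cite{HPZ} follow the plan of \cite{Zh}. Several $q$-binomial sums are evaluated, and the shortest strings are treated separately. A finite version of the formula is then verified by a double induction, in which sums over the strings ${\bf p}$ have to be split, rearranged and cancelled. Finally, a further lemma justifies the limit $N\to\infty.$

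We work with the left-hand side only. We embed $\zeta_q^{\star}[{\bf s}]=Z_0[{\bf s}]$ in a sequence $Z_0[{\bf s}],Z_1[{\bf s}],\ldots$ by weighting the \emph{smallest} summation variable. One telescoping sum removes a final $2$ from the string, and another turns a final $1$ into a $2.$ Repeating these two steps until we reach $Z_k[\emptyset]=q^{k^2}$ produces the right-hand side of Theorem~\ref{T1}, and Theorem~\ref{T2} takes one more telescoping sum. The separate initial cases, the double induction, the cancellations and the limit lemma all disappear. No outside result is used.

{\it Remark.} The weight is the quotient of $q$-binomial coefficients that appears, at the largest variable of the right-hand side, in the finite identities of \cite{HP} (for $q=1,$ in \cite{HPT,Zh}). The two relations of Lemma~\ref{L1} are termwise forms of summations in \cite[Lemma 2.1]{HP}. Moving entries one at a time across such a factor by telescoping is the idea of the connected sums of Seki and Yamamoto \cite{SY}, and iterating recurrences for weighted tails is the idea of Akhilesh's work \cite{Ak}. Seki \cite[Section 9]{Se} reports that Yamamoto has an unpublished proof by connected sums of Zhao's binomial identity, which concerns $q=1$ and finite $N.$ We have not seen that proof, and it may well be close to the corresponding case of ours.

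\section{A $q$-binomial weight}

For integers $n,k\ge 0,$ let
\[
c_k(n)=q^{k^2}\,\frac{[n][n-1]\cdots[n-k+1]}{[n+1][n+2]\cdots[n+k]},\qquad c_k(\infty)=\lim_{n\to\infty}c_k(n)=q^{k^2}.
\]
Thus $c_0(n)=1,$ $c_k(n)=0$ for $k>n,$ and $0\le c_k(n)\le q^{k^2}.$

\begin{lemma} \label{L1}
For integers $n,k\ge 1,$
\begin{align}
\frac{q^n}{[n]^2}\,c_k(n)&=\frac{q^k}{[k]^2}\bigl(c_k(n)-c_k(n-1)\bigr), \label{stepn}\\
[n]\bigl(c_{k-1}(n)-c_k(n)\bigr)&=[k-1]\,c_{k-1}(n)+q^{-k}[k]\,c_k(n). \label{stepk}
\end{align}
\end{lemma}

\begin{proof}
By the definition of $c_k(n),$
\begin{align*}
[n]^2\,c_k(n-1)&=[n-k][n+k]\,c_k(n),\\
q^{k-1}[n-k+1]\,c_{k-1}(n)&=q^{-k}[n+k]\,c_k(n).
\end{align*}
The first line is (\ref{stepn}), since $[n-k][n+k]=[n]^2-q^{n-k}[k]^2.$ The second is (\ref{stepk}), since $q^{k-1}[n-k+1]=[n]-[k-1]$ and $q^{-k}[n+k]=[n]+q^{-k}[k].$
\end{proof}

\section{Recurrences for weighted multiple harmonic sums}

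Let $N$ be a positive integer or $\infty.$ Theorems \ref{T1} and \ref{T2} need only $N=\infty,$ but finite $N$ costs nothing extra. For $k\ge 0$ and a string ${\bf w}=(w_1,\ldots,w_r)$ of positive integers, define
\[
Z_k[{\bf w}]=\sum_{N\ge n_1\ge\ldots\ge n_r\ge 1}\frac{q^{n_1}}{[n_1]^{w_1}}\cdots\frac{q^{n_r}}{[n_r]^{w_r}}\,c_k(n_r),\qquad Z_k[\emptyset]=c_k(N).
\]
Then $Z_0[{\bf w}]$ equals $\zeta_q^{\star}[{\bf w}]$ if $N=\infty,$ and $H_N^{\star}[{\bf w}]$ otherwise. Since $[n]\ge 1$ for $n\ge 1,$ we have
\begin{equation} \label{bound}
0\le Z_k[{\bf w}]\le (1-q)^{-r}q^{k^2}.
\end{equation}
As $|\varepsilon_k|\le|\varepsilon_{k+1}|=q^{-k(k+1)/2},$ this bound makes every series over $k$ below absolutely convergent.

\begin{lemma} \label{L2}
For any string ${\bf w},$ possibly empty,
\begin{align}
Z_k[{\bf w},2]&=\frac{q^k}{[k]^2}\,Z_k[{\bf w}] &&(k\ge 1), \label{two}\\
Z_l[{\bf w},1]&=[l]\,Z_l[{\bf w},2]+\sum_{k>l}(1+q^{-k})[k]\,Z_k[{\bf w},2] &&(l\ge 0), \label{one}\\
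Z_0[{\bf w},2]&=\sum_{k\ge 1}(1+q^{-k})\,\varepsilon_k\,Z_k[{\bf w},2]. \label{zero}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{stepn}) and $c_k(0)=0,$ the innermost sum of $Z_k[{\bf w},2]$ telescopes:
\[
\sum_{n=1}^{n_r}\frac{q^n}{[n]^2}\,c_k(n)=\frac{q^k}{[k]^2}\,c_k(n_r),
\]
where $n_r$ means $N$ if ${\bf w}$ is empty. This proves (\ref{two}).

Next, multiply (\ref{stepk}) by $q^n/[n]^{a+1}$ and take $n$ as the innermost summation variable. For $a,k\ge 1$ we get
\begin{equation} \label{key}
Z_{k-1}[{\bf w},a]-Z_k[{\bf w},a]=[k-1]\,Z_{k-1}[{\bf w},a+1]+q^{-k}[k]\,Z_k[{\bf w},a+1].
\end{equation}
For $a=1,$ sum (\ref{key}) over $k>l.$ The left side telescopes, and we obtain (\ref{one}).

For $a=2,$ multiply (\ref{key}) by $\varepsilon_k$ and sum over $k\ge 1.$ Since $q^{-k}\varepsilon_k=-\varepsilon_{k+1},$ it is now the right side that telescopes, with sum $\varepsilon_1[0]\,Z_0[{\bf w},3]=0.$ The left side sums to $Z_0[{\bf w},2]-\sum_{k\ge 1}(\varepsilon_k-\varepsilon_{k+1})Z_k[{\bf w},2],$ and (\ref{zero}) follows.
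\end{proof}

\section{Applications to two-one strings}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\theta(k,l)=1+q^{-k}$ for $k>l,$ and $\theta(k,k)=1.$ Applying (\ref{one}) once and then (\ref{two}) $s+1$ times, we find for $l,s\ge 0$ that
\[
Z_l[{\bf w},\{2\}^s,1]=\sum_{k\ge\max(l,1)}\theta(k,l)\,\frac{q^{(s+1)k}}{[k]^{2s+1}}\,Z_k[{\bf w}].
\]
Use this rule to remove the $m$ blocks of ${\bf u}=(\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1)$ from right to left. With $k_{m+1}=l,$ the result is
\begin{equation} \label{chain}
Z_l[{\bf u}]=\sum_{k_1\ge\ldots\ge k_m\ge\max(l,1)}c_{k_1}(N)\prod_{i=1}^m\theta(k_i,k_{i+1})\,\frac{q^{(s_i+1)k_i}}{[k_i]^{2s_i+1}}.
\end{equation}

For $l=0$ and $N=\infty,$ this is Theorem \ref{T1}. Indeed, group the terms by reading the $i$th symbol $\circ$ as a plus if $k_i=k_{i+1}$ and as a comma if $k_i>k_{i+1}.$ A maximal run of equal variables then corresponds to one entry $p$ of ${\bf p}$ and to the matching entry $\widetilde p$ of $\widetilde{\bf p}.$ Only the last variable of the run has $\theta\ne 1,$ so a run with common value $k$ contributes
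\[
(1+q^{-k})\,\frac{q^{\widetilde pk}}{[k]^{p}}=\frac{(1+q^k)q^{(\widetilde p-1)k}}{[k]^{p}}.
\]
Since $c_{k_1}(\infty)=q^{k_1^2},$ the terms belonging to ${\bf p}$ add up to $\hat{\mathfrak{z}}_q[{\bf p};\widetilde{\bf p}].$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let ${\bf u}$ be as above, with ${\bf u}=\emptyset$ if $m=0.$ Since $s_{m+1}\ge 1,$ formulas (\ref{zero}) and (\ref{two}) give
\[
Z_0[{\bf u},\{2\}^{s_{m+1}}]=\sum_{l\ge 1}\varepsilon_l\,\theta(l,0)\,\frac{q^{s_{m+1}l}}{[l]^{2s_{m+1}}}\,Z_l[{\bf u}].
\]
Insert (\ref{chain}), or $Z_l[\emptyset]=c_l(N)$ if $m=0.$ We get a sum over $k_1\ge\ldots\ge k_{m+1}=l\ge 1,$ which converges absolutely by (\ref{bound}) because the terms of (\ref{chain}) are nonnegative. It has the form of (\ref{chain}) for $l=0,$ with one more variable, whose exponents are $2s_{m+1}$ and $s_{m+1},$ and with the factor $\varepsilon_{k_{m+1}}$ at the smallest variable. For $N=\infty,$ the same grouping into runs therefore turns it into $\sum_{\bf p}\overline{\mathfrak{z}}_q[{\bf p};\widetilde{\bf p}].$
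\end{proof}

{\it Remark.} For finite $N,$ the same lines prove both theorems with $H_N^{\star}$ in place of $\zeta_q^{\star}$ and with $c_{k_1}(N)$ in place of the factor $q^{k_1^2}$ in $\hat{\mathfrak{z}}_q$ and $\overline{\mathfrak{z}}_q.$ These are the identities for multiple harmonic sums in \cite[Theorems 3.2 and 3.3]{HP}.

{\it Remark.} The proof also works directly at $q=1,$ $N=\infty$ for strings that begin with $2,$ and so gives (\ref{classical}) and its companion. Only the bound (\ref{bound}) has to be replaced. Since $0\le c_k(n)\le 1$ and $c_k(n)=0$ for $n<k,$ the number $Z_k[{\bf w},1]$ is at most a tail of a convergent series and tends to $0.$ For the same reason, $kZ_k[{\bf w},3]\le Z_k[{\bf w},2],$ which is $O(k^{-2})$ by (\ref{two}).

\end{document}
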